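\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Initial states and critical points of frozen quantum discord under non-Markovian dephasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu \textit{et al}. [J. Phys. A \textbf{44}, 395304 (2011)] showed that the quantum discord of certain Bell-diagonal states stays constant for a finite time under non-Markovian dephasing, and that entropic and geometric measures change suddenly at the same instant. We consider arbitrary two-qubit states. We prove that one three-parameter family contains every state whose discord freezes without fine tuning of the decay rates, for both orthogonal and general measurements. We also determine exactly when the plateau ends. Unless the state is Bell-diagonal, it ends earlier than previously reported and with no jump in slope, and four measures have four different critical points. Among all these states, Bell-diagonal ones give the longest plateau of a given height.
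\end{abstract}

\maketitle

A mixed state can be separable and still be disturbed by every local measurement. Quantum discord quantifies this kind of correlation. Ollivier and Zurek defined it with orthogonal measurements \cite{OZ}, and Henderson and Vedral allowed general ones (POVMs) \cite{HV}.

Under local dephasing, the discord of Bell-diagonal states can change suddenly \cite{Maziero}, and it can be frozen until that moment \cite{Mazzola}. Xu \textit{et al}. \cite{Xu} compared it with the measures based on relative entropy \cite{Modi} and on the Hilbert-Schmidt norm \cite{Dakic}. They found that the latter has no plateau where the other two have one, but that all three have the same critical point. The frozen Bell-diagonal states were later classified \cite{You}, and their plateau was shown to occur for every contractive, convex and transposition-invariant distance \cite{Cianciaruso}.

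Less is known about other states. Li, Wang and Fei found a frozen family with local magnetization \cite{Li}. Chanda \textit{et al}. derived freezing conditions within a five-parameter class of X states \cite{Chanda}. Both derivations take the optimal measurement to lie along a Pauli axis, and both end the plateau where two such measurements tie. A general treatment faces two obstacles: no formula for the discord is available, and the discord can even grow when the measured qubit is dephased \cite{Yu}. The present work classifies the frozen states among all two-qubit states, with no assumption on the optimal measurement, and finds their exact critical points. The classification leaves open only accidental plateaus at an isolated value of a decay rate, and it excludes these too for X states.

We measure qubit A and use natural logarithms. The Pauli operators are $\bm\sigma=(X,Y,Z)$. We write $h(x)$ for the entropy of a qubit with Bloch length $|x|$, and put
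\begin{equation}
a(x)=\frac{\artanh x}{x}=\sum_{j\ge0}\frac{x^{2j}}{2j+1},\qquad h'(x)=-x\,a(x).
\end{equation}
The series shows that $a(x)$ increases and $(1-x^2)a(x)$ decreases on $[0,1)$. For a rank-one measurement $M=\{M_i\}$ with outcome probabilities $p_i$, let
\begin{equation}
F_M(\rho)=S(\rho_A)-S(\rho)+\sum_i p_iS(\rho_{B|i}).
\end{equation}
Its minimum over von Neumann measurements is $\D_{\rm N}$, and its minimum over POVMs is $\D_{\rm P}$. The symbol $\D$ stands for either. Each $F_M$ is a conditional mutual information, so it cannot increase under a channel on B \cite{Piani}.

The geometric measures are $Q_d(\rho)=\inf_\upsilon d(\rho,\upsilon)$, where $\upsilon$ runs over the zero-discord states, that is, the states commuting with some $\bm n\cdot\bm\sigma\otimes\bm1$, $|\bm n|=1$. We call $d$ contractive if it never increases when one channel is applied to both arguments. Examples are the relative entropy and the trace, Bures and Hellinger distances. The squared Hilbert-Schmidt norm is not contractive, and its measure is denoted by $Q_{\mathcal S}$.

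The noise is that of Refs. \cite{Xu,YuEberly}, except that the two baths may differ. It multiplies the $X$ and $Y$ components of A by $u=\omega_A(t)$ and those of B by $v=\omega_B(t)$, where
\begin{equation}
\omega_j(t)=\exp\Big[-\frac{\Gamma_j}{2}\Big(t+\frac{e^{-\gamma_jt}-1}{\gamma_j}\Big)\Big],\qquad \Gamma_j,\gamma_j>0 .
\end{equation}
A plateau is a time interval of positive length on which $\D$ equals a positive constant.

We begin with the family of Ref. \cite{Li}, written as
\begin{equation}
\rho(k,b,c)=\tfrac14(\bm1+kZ\otimes Z)(\bm1+b\,\bm1\otimes Z+cX\otimes X),\qquad \ell^2\equiv b^2+c^2\le1 .
\label{family}
\end{equation}
Local flips let us take $k,b,c\geq0$. For $b=0$ this is the Bell-diagonal state with correlations $(c,-kc,k)$. The noise changes only $c$, according to $c=c_0uv$. A CNOT gate controlled by B turns the state into $\varrho_k\otimes(\bm1+bZ+cX)/2$, with $\varrho_k=(\bm1+kZ)/2$. Measuring $X$ gives $F_M=\D_*\equiv h(kb)-h(k)$, which does not depend on $c$. The question is for how long this measurement is optimal.

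\medskip
\noindent(I) \textit{Let $0<k<1$, $0\le b<1$ and $c>0$. Then}
\begin{align}
\D_{\rm N}=\D_*&\iff c^2(\ell^2-k^2)\,a(\ell)\ge k^2b^2(1-\ell^2),\label{cN}\\
\D_{\rm P}=\D_*&\iff \Xi\equiv(1+kb)\Big[h\Big(\frac{b+k}{1+kb}\Big)-h(\ell)\Big]+kb(1-\ell^2)a(\ell)\ge0 .\label{cP}
\end{align}
\textit{Each condition has the form $c\ge c_*$, with $c_*=c_{\rm N}$ or $c_{\rm P}$. If $b=0$, then $c_{\rm N}=c_{\rm P}=k$ and the slope of $\D$ jumps there. If $b>0$, then $0<c_{\rm N}<c_{\rm P}<k\sqrt{1-b^2}$ and $\D_*-\D=O\big((c_*-c)^2\big)$.}
\medskip

To prove this, write $M_i=w_i(\bm1+\bm n_i\cdot\bm\sigma)$ with $\sum w_i=1$ and $\sum w_i\bm n_i=0$. A direction $(n_1,n_2,z)$ leaves B with the Bloch vector $(cn_1,-kcn_2,b+kz)/(1+kbz)$. At fixed $z$ its entropy is smallest for $n_2=0$. This choice respects completeness if the weight is shared between $n_1=\pm\sqrt{1-z^2}$. Since $S(\rho_A)=h(kb)$ and $S(\rho)=h(k)+h(\ell)$, we obtain
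\begin{equation}
\D=\D_*+\min\sum_iw_i\,[g(z_i)-g(0)],\qquad g=p\,h(L/p),
\label{Dmin}
\end{equation}
where $p=1+kbz$ and $L^2=(b+kz)^2+c^2(1-z^2)$. For $\D_{\rm P}$ the minimum runs over all distributions of $z\in[-1,1]$ with zero mean. For $\D_{\rm N}$ it runs over the pairs $\pm z$. When $b=0$, $g$ is monotonic in $z^2$, and we recover $\D=\ln2-h(\min\{k,c\})$ \cite{Luo}.

Now let $b>0$. By continuity we may take $\ell<1$. Put $\beta=kb$, $y=\beta z$, $G(y)=g(z)$ and
\begin{equation}
\lambda=\frac{k^2(1-b^2)-c^2}{\beta^2(1-\ell^2)},\qquad\text{so that}\qquad p=1+y,\quad p^2-L^2=(1-\ell^2)(1-\lambda y^2).
\end{equation}
Differentiation with respect to $y$ gives
\[
G''=-\artanh(L/p)\,L''-\frac{(pL'-L)^2}{p(p^2-L^2)},
\]
with $L^3L''=-(1-\ell^2)(1-\lambda\ell^2)$ and $L(pL'-L)=(1-\ell^2)(1+\lambda y)$. We set $\xi=L^2/p^2$ and use the identity $(1+\lambda y)^2=\lambda p^2+(1-\lambda)(1-\lambda y^2)$. The result is $G''=(1-\ell^2)\Phi(\xi)/(pL^2)$, where
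\begin{align}
\Phi(\xi)&=(1-\lambda\ell^2)\,a(\sqrt\xi)-(1-\lambda)-\frac{\lambda(1-\ell^2)}{1-\xi}\notag\\
&=\sum_{j\ge1}\Big[\frac{1-\lambda\ell^2}{2j+1}-\lambda(1-\ell^2)\Big]\xi^j .
\end{align}
In particular, $G''(0)\ge0$ means $(1-\lambda\ell^2)a(\ell)\ge1$. This forces $\lambda<1$. It is also the inequality in Eq. (\ref{cN}), because $1-\lambda\ell^2=c^2(\ell^2-k^2)/[\beta^2(1-\ell^2)]$.

If $\lambda\le0$, all coefficients of $\Phi$ are positive. Then $G$ is strictly convex and $\D=\D_*$, as known from Ref. \cite{Chen}. If $\lambda>0$, the coefficients change sign at most once and are eventually negative. Hence $\Phi$ has at most one zero in $(0,1)$ and is negative beyond it. Moreover, $d\xi/dy=2(1-\ell^2)(1+\lambda y)/p^3$. We conclude that:
\begin{itemize}
\item if $G''(0)\le0$, then $G$ is strictly concave for $y>0$;
\item if $G''(0)>0$, then $G$ is convex up to some positive $y$ and concave on whatever remains of $[-\beta,\beta]$.
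\end{itemize}
This shape, and the three-outcome measurements it leads to, were described for X states in Refs. \cite{Shi,Sabapathy}.

For POVMs, note that $G'(0)=h(\ell)-(1-\ell^2)a(\ell)$, so $\Xi=G(\beta)-G(0)-\beta G'(0)$. If $\Xi\ge0$, we are in the second case and $G$ lies above its tangent at $0$. Thus $\D_{\rm P}=\D_*$. If $\Xi<0$, put a small weight $\epsilon$ at $z=1$ and the rest at $z=-\epsilon/(1-\epsilon)$. The sum in Eq. (\ref{Dmin}) is then $\epsilon\Xi+O(\epsilon^2)<0$. This proves Eq. (\ref{cP}).

For orthogonal measurements, $G''(0)\ge0$ is clearly necessary. It is the local condition of Ref. \cite{Yurischev}, and we must show that it also gives a global minimum. It remains to treat $0<\lambda<1$. With $\mu_\pm=(p\pm L)/2$ we have
\[
G=\int_0^\infty\ln\frac{(s+\mu_+)(s+\mu_-)}{s(s+p)}\,ds .
\]
Let $\delta=(1-\ell^2)/4$ and $x_0=1/(1+s)$, and let $x_1>0>x_2$ be the roots of $q(x)=(s^2+s+\delta)x^2-sx-\lambda\delta$. Factorizing the integrand gives
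\begin{equation}
G(y)-G(0)=\int_0^\infty\ln\frac{(1+x_1y)(1+x_2y)}{1+x_0y}\,ds,\qquad
G''(0)=\int_0^\infty(x_0^2-x_1^2-x_2^2)\,ds .
\end{equation}
The values $q(x_0)=\delta(x_0^2-\lambda)$ and $q(\sqrt\lambda)=s\sqrt\lambda\,(\sqrt\lambda/x_0-1)$ have opposite signs or both vanish. So $x_1$ lies between $x_0$ and $\sqrt\lambda$. Also $q(-\sqrt\lambda)>0$, so $x_2^2<\lambda$. Consider
\[
\psi(w)=-\ln(1-wy^2)-\frac{wy^2}{1-\lambda y^2},\qquad
\psi'(w)=\frac{(w-\lambda)y^4}{(1-wy^2)(1-\lambda y^2)} .
\]
It satisfies $\psi(x_1^2)\le\psi(x_0^2)$ and $\psi(x_2^2)\le-\lambda x_2^2y^4/2$. Integrating $\psi(x_0^2)-\psi(x_1^2)-\psi(x_2^2)$ over $s$ yields
\begin{equation}
G(y)+G(-y)-2G(0)\ \ge\ \frac{G''(0)\,y^2}{1-\lambda y^2}+\frac{\lambda y^4}{2}\int_0^\infty x_2^2\,ds .
\label{quartic}
\end{equation}
This proves Eq. (\ref{cN}).

We next locate the thresholds. The difference of the two sides of Eq. (\ref{cN}) is negative for $\ell\le k$ and as $c\to0$. It increases with $c$ for $\ell\ge k$ and is positive at $\lambda=0$, so it has a unique zero $c_{\rm N}$. Likewise,
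\[
d\Xi/d\ell=(1-\beta)\ell a(\ell)+\beta(1-\ell^2)a'(\ell)>0 .
\]
We have $\Xi<0$ at $c_{\rm N}$ by concavity and $\Xi>0$ at $\lambda=0$ by convexity. Therefore $c_{\rm N}<c_{\rm P}<k\sqrt{1-b^2}$.

Just below $c_{\rm N}$, the right side of Eq. (\ref{quartic}) is at least $-O(G''(0)^2)$, so the onset is quadratic. Just below $c_{\rm P}$ we still have $G''(0)>0$. Take the tangent of $G$ at $y_1=-N_0|\Xi|$. Its value at $y=\beta$ has derivative $G''(y_1)(\beta-y_1)>0$ with respect to $y_1$. For a large enough constant $N_0$, this tangent lies below $G$ at $\beta$, and hence everywhere. Its value at $0$ is $G(0)-O(\Xi^2)$, which bounds the sum in Eq. (\ref{Dmin}) from below. This completes the proof of (I).

For identical baths and $c_0>c_*$, the plateau thus ends at
\begin{equation}
\tau=\frac{\nu+\mathcal W(-e^{-\nu})}{\gamma},\qquad \nu=1+\frac\gamma\Gamma\ln\frac{c_0}{c_*},
\label{tau}
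\end{equation}
where $\mathcal W$ is the principal Lambert function. The case $b=0$ is the critical point of Ref. \cite{Xu}. For $b>0$, Eq. (\ref{quartic}) shows that measuring $Z$ is still strictly worse than measuring $X$ at $c_{\rm N}$. The tie used in Refs. \cite{Li,Chanda} therefore comes after the plateau has ended. Intermediate measurement angles do occur in this family, and the slope does not jump at the end of the plateau, contrary to the conclusion reached for it in Ref. \cite{Yurischev}.

We now turn to arbitrary initial states, and write $\D(u,v)$ for the discord of the evolved state.

\medskip
\noindent(II) \textit{For either version of the discord and any two-qubit state, the following are equivalent.}

\textit{(a) $\D(u,v)$ equals a positive constant on a nonempty open subset of $(0,1)^2$.}

\textit{(b) With the other bath parameters fixed, a plateau starts at $t=0$ for at least two values of $\Gamma_B$.}

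\textit{(c) Local unitaries that preserve the $z$ axes bring the state to $\rho(k,b,c_0)$, with $0<k<1$, $0\le b<1$ and $c_0>c_*$.}

\noindent\textit{A single plateau, at any time and for any pair of baths, already implies (c) in three cases: X states (those commuting with $Z\otimes Z$), states commuting with $\bm1\otimes Z$, and, for $\D_{\rm N}$, states with $\rho_A=\bm1/2$.}
\medskip

By (I), (c) implies (b). Since $\D(u,v)$ is nondecreasing in $v$, under (b) it is constant between the two trajectories, which gives (a).

In the three special cases a single plateau also gives (a). For X states $\D$ depends only on $uv$, and in the second case only on $u$. In the third case $\D_{\rm N}$ equals the relative-entropy measure $Q_d$. This is nondecreasing in $u$ as well as in $v$, because dephasing a qubit preserves zero discord \cite{Streltsov}. It is therefore constant on the rectangle spanned by the two ends of the plateau.

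It remains to derive (c) from (a). Take an open rectangle on which $\D$ is constant. For fixed $u$, write the state as
\begin{equation}
\rho_v=R_0\otimes|0\rangle\langle0|+R_1\otimes|1\rangle\langle1|+v\big(C\otimes|0\rangle\langle1|+C^\dagger\otimes|1\rangle\langle0|\big),
\end{equation}
with $R_j=\pi_j(\bm1+\bm r_j\cdot\bm\sigma)/2$. Let $\bar{\bm r}=\sum_j\pi_j\bm r_j$ and $r=|\bm r|$. For a function $f$ on the Bloch ball, define $\Delta[f]=\sum_j\pi_jf(\bm r_j)-f(\bar{\bm r})$. The Holevo quantity of $\{R_j\}$ is $\chi=-\Delta[h(r)]$, and
\begin{equation}
u\,\partial_u\chi=\Delta\big[a(r)\,|\bm r_\perp|^2\big],
\label{dchi}
\end{equation}
where $\perp$ denotes the components transverse to $z$. As $u<1$, we can have $r_j=1$ only if $\bm r_{j\perp}=0$, and such a term is read as zero. Whether $C$ vanishes does not depend on $u$.

\textit{Suppose first that $C\ne0$.} Choose $v_1<v_2$ in the rectangle and let $M$ be optimal at $v_2$. Then
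\[
\D(u,v_1)\le F_M(\rho_{v_1})\le F_M(\rho_{v_2})=\D(u,v_2),
\]
so $F_M$ is constant on $[v_1,v_2]$. For $|v|<1$ the supports of $\rho_v$ and of the conditional states do not depend on $v$. Hence $F_M(\rho_v)$ is analytic there, and it is constant on all of $(-1,1)$.

We extract the consequences from the second derivative at $v=0$, following the approach of Refs. \cite{Petz,Lesniewski} to equality in data processing. Put $q_{ji}=\Tr M_iR_j$ and $C_i=\Tr M_iC$. Since $\D>0$, $\rho_A$ is invertible, and so $q_{0i}+q_{1i}>0$. Second-order perturbation theory and the formula $(\ln x-\ln x')/(x-x')=\int_0^\infty ds/[(1+s)(x+sx')]$ give
\begin{equation}
0=\partial_v^2F_M\big|_{v=0}=2\int_0^\infty\frac{K(s)-K_M(s)}{1+s}\,ds,
\label{second}
\end{equation}
where
\[
K=\sum_{l,l'}\frac{|C_{ll'}|^2}{\mu_l+s\mu'_{l'}},\qquad K_M=\sum_i\frac{|C_i|^2}{q_{0i}+sq_{1i}} .
\]
Here $\mu_l$ and $\mu'_{l'}$ are the nonzero eigenvalues of $R_0$ and $R_1$, and $C_{ll'}$ are the matrix elements between their eigenvectors. All other elements of $C$ vanish by positivity.

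The quantity $K$ is the maximum over matrices $H$ of
\[
E_s(H)=2\,{\rm Re}\Tr H^\dagger C-\Tr R_0HH^\dagger-s\Tr R_1H^\dagger H ,
\]
and every maximizer obeys $R_0H+sHR_1=C$. For $H=\sum_i\eta_iM_i$ with $\eta_i=C_i/(q_{0i}+sq_{1i})$, expansion gives
\begin{equation}
E_s(H)=K_M+\sum_i\Tr R_0(H-\eta_i)M_i(H-\eta_i)^\dagger+s\sum_i\Tr R_1(H-\eta_i)^\dagger M_i(H-\eta_i).
\label{squares}
\end{equation}
Thus $K\ge K_M$, and Eq. (\ref{second}) forces equality for all $s>0$. This $H$ is then a maximizer, and both sums in Eq. (\ref{squares}) vanish. We claim that, for some $\kappa>0$ and some unitary $U$,
\begin{equation}
R_0=\kappa\,UR_1U^\dagger,\qquad C\propto UR_1,\qquad q_{0i}=\kappa\,q_{1i}\ \text{ for all }i .
\label{structure}
\end{equation}

If both $R_j=|a_j\rangle\langle a_j|$ have rank one, then $C\propto|a_0\rangle\langle a_1|$, and the first two relations are immediate. The equality $K=K_M$ reads
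\[
\frac{\pi_0\pi_1}{\pi_0+s\pi_1}=\sum_i\frac{q_{0i}q_{1i}}{q_{0i}+sq_{1i}},\qquad \pi_j=\sum_iq_{ji}.
\]
Strict concavity in Jensen's inequality gives the third relation.

Otherwise one of the $R_j$ is invertible. By Eq. (\ref{squares}), the directions of the $M_i$ are then all eigenvectors of $H$, or all eigenvectors of $H^\dagger$. Three distinct directions would make $H$ a scalar for every $s$. Then $R_0+sR_1\propto C$ for every $s$, and the state would be a product. So, after merging parallel elements, $M$ is an orthogonal measurement in some basis $|\pm\rangle$. With $e_j=\langle+|R_j|-\rangle$, the off-diagonal entries of $R_0H+sHR_1=C$ are
\begin{equation}
e_0\eta_-+s\,e_1\eta_+=C_{+-},\qquad e_0^*\eta_++s\,e_1^*\eta_-=C_{-+}.
\label{offdiag}
\end{equation}
If $e_0=e_1=0$, then $C$ is diagonal and $\D=0$, so this is excluded. Also $H\ne0$, and we may assume $C_+\neq0$. Then $q_{0+},q_{1+}>0$, and $\eta_+$ has a pole at $s=-\kappa$ with $\kappa=q_{0+}/q_{1+}$. Equations (\ref{offdiag}) are identities between rational functions of $s$, so $\eta_-$ must have the same pole. Hence $q_{0-}=\kappa q_{1-}$ and $H=H_0/(s+\kappa)$, where $H_0={\rm diag}(f_+,f_-)$ is invertible. Comparing powers of $s$ gives $C=H_0R_1$ and $R_0H_0=\kappa H_0R_1$. The off-diagonal entries of the last equation are $e_0f_-=\kappa f_+e_1$ and $e_0^*f_+=\kappa f_-e_1^*$. They imply $|f_+|=|f_-|$, so $H_0$ is proportional to a unitary. This proves Eq. (\ref{structure}).

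The third relation in Eq. (\ref{structure}) says that at $v=0$ the outcome is independent of B. Hence $\D=F_M(\rho_0)=\chi$. This holds for every $u$ in an interval, so $\partial_u\chi=0$ there. The first relation gives $r_0=r_1$. Since $\chi>0$, the two vectors differ and $\bar r<r_0$. Equation (\ref{dchi}) and the convexity of $|\bm r_\perp|^2$ now yield
\[
0\ \ge\ [a(r_0)-a(\bar r)]\sum_j\pi_j|\bm r_{j\perp}|^2 .
\]
It follows that $\bm r_0=-\bm r_1=(0,0,k)$ with $k\ne0$, and that $U$ anticommutes with $Z$. Rotations about the $z$ axes make $C$ a positive multiple of $XR_1$. This is Eq. (\ref{family}) with $b=\pi_0-\pi_1$, and $\chi=\D_*$. Local flips make $k$ and $b$ nonnegative. The value $k=1$ is excluded, because then $g(\pm1)=0$ and $\D=\D_*-h(\ell)<\D_*$. Statement (I) now gives $c_0>c_*$.

\textit{Suppose next that $C=0$.} We show that this is impossible. Here $\D=\chi-J$, where $J$ is the accessible information of $\{R_0,R_1\}$. For two qubit states, $J$ is attained by an orthogonal measurement \cite{Keil}. So in both versions $J=\max_{\bm n}J_{\bm n}$, with $J_{\bm n}=-\Delta[h(\bm n\cdot\bm r)]$. Since $\D>0$, the vectors $\bm r_0$ and $\bm r_1$ are linearly independent.

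Fix $u$ and an optimal $\bm n$. With $\bm n$ held fixed, $\chi-J_{\bm n}$ has a local minimum at this $u$, because $\D$ is constant nearby. We shall find that its derivative is nevertheless positive.

The function $J_{\bm n}$ is convex, vanishes at $\bm n=0$, and depends only on the projection of $\bm n$ onto the plane of $\bm r_0$ and $\bm r_1$. The optimal $\bm n$ thus lies in that plane. Use orthonormal coordinates $(x,y)$ there, with $x=\bm n\cdot\bm r$. We have $x_0\ne x_1$ because $J>0$. Stationarity under rotations of $\bm n$ reads
\begin{equation}
\Delta[xy\,a(x)]=\sum_j\pi_jy_j(\artanh x_j-\artanh\bar x)=0,
\label{stationary}
\end{equation}
where a term with $y_j=0$ is zero. If one $y_j$ vanished, so would the other. Hence both are nonzero and $|x_j|<1$. The gradient of $J_{\bm n}$ is then $\Delta[x^2a(x)]\,\bm n$, and
\begin{equation}
u\,\partial_u(\chi-J_{\bm n})=\sum_{\bm m}\Delta\big[a(r)(\bm m\cdot\bm r)^2-(\bm m\cdot\bm n)^2x^2a(x)\big],
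\label{rate}
\end{equation}
where $\bm m$ runs over $(1,0,0)$ and $(0,1,0)$. To estimate this we introduce
\begin{equation}
V=y^2a(x),\qquad N=\frac{y^2}{1/a(x)-1/a(r)},\qquad T=N-V=\frac{y^2a(x)^2}{a(r)-a(x)} .
\end{equation}

We first check that $V$ is convex and $N$ is strictly concave on the unit disk. The function $f(s)=1/a(\sqrt s)$ is analytic off $[1,\infty)$, because $a(\sqrt s)=\int_0^1d\theta/(1-s\theta^2)$ has no zeros there. It grows as $|s|^{1/2}$ and is bounded near $s=1$. On the upper side of the cut, $f=\sqrt s/(\artanh s^{-1/2}+i\pi/2)$. Cauchy's formula applied to $(1-f)/s$ gives
\begin{equation}
f(s)=1-\int_0^1\frac{s\,\Omega(\zeta)}{1-\zeta s}\,d\zeta,\qquad
\Omega(\zeta)=\frac{1}{2\sqrt\zeta\,(\artanh^2\sqrt\zeta+\pi^2/4)} .
\end{equation}
Thus $f(x^2)$ is positive and concave in $x$, so $V=y^2/f(x^2)$ is convex. The weight $\Omega$ decreases to $0$ at $\zeta=1$. Integration by parts gives $-f'(s)=\int_0^1\zeta|\Omega'|\,d\zeta/(1-\zeta s)$, and therefore
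\begin{equation}
\frac1N=\int_0^1\!d\theta\int_0^1\frac{\zeta\,|\Omega'(\zeta)|\,d\zeta}{1-\zeta(x^2+\theta y^2)} .
\end{equation}
So $N$ is a multiple of a harmonic mean of positive, strictly concave functions, and it is strictly concave. Consequently $\varepsilon\equiv\Delta[V]\ge0$ and $\varepsilon'\equiv-\Delta[N]>0$.

Now fix $\bm m$, write $\bm m\cdot\bm r=\alpha x+\alpha'y$, and put $\varphi=y\,a(x)(\alpha x+\alpha'y)$. The function inside the brackets in Eq. (\ref{rate}) equals
\[
\varphi^2/T+2\alpha\alpha'xy\,a(x)+\alpha'^2V .
\]
If $r_j=1$, then $\varphi_j=T_j=0$, and $\varphi_j^2/T_j$ is read as zero. By Eq. (\ref{stationary}), $\Delta[\varphi]=\alpha'\varepsilon$, and the term of $\bm m$ in Eq. (\ref{rate}) is
\[
\Sigma-\frac{\varphi(\bar{\bm r})^2}{T(\bar{\bm r})},\qquad \Sigma=\sum_j\pi_j\frac{\varphi_j^2}{T_j}+\alpha'^2\varepsilon .
\]
The Cauchy-Schwarz inequality gives
\begin{equation}
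\varphi(\bar{\bm r})^2=\Big(\sum_j\pi_j\varphi_j-\alpha'\varepsilon\Big)^2\le\Sigma\Big(\sum_j\pi_jT_j+\varepsilon\Big)=\Sigma\,[T(\bar{\bm r})-\varepsilon'] .
\end{equation}
The term is therefore at least $\Sigma\varepsilon'/T(\bar{\bm r})\geq0$. It can vanish only if $\bm m\cdot\bm r_0=\bm m\cdot\bm r_1=0$. By linear independence this cannot hold for both choices of $\bm m$. So Eq. (\ref{rate}) is strictly positive, which is the desired contradiction. This completes the proof of (II).

We can now compare the measures on all the states in (II).

\medskip
\noindent(III) \textit{If $c\ge k$, then $Q_d\big(\rho(k,b,c)\big)=d(\varrho_k,\bm1/2)$ for every contractive $d$. For all $c$, the trace-norm measure equals $\min\{k,c\}$, and}
\begin{equation}
Q_{\mathcal S}=\tfrac14\big(k^2c^2+\min\{c^2,\,k^2(1+b^2)\}\big).
\label{QS}
\end{equation}

For the upper bound on $Q_d$, append the state $(\bm1+bZ+cX)/2$ and apply the CNOT gate. This channel sends $\varrho_k$ to $\rho(k,b,c)$, and it sends $\bm1/2$ to the zero-discord state $\rho(0,b,c)$.

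For the lower bound, let $\upsilon$ commute with $\bm n\cdot\bm\sigma\otimes\bm1$. Choose unit vectors $\bm m=(m_1,0,m_3)\perp\bm n$ and $\bm m'\propto(cm_1,0,km_3)$. The observable $\bm m\cdot\bm\sigma\otimes\bm m'\cdot\bm\sigma$ has mean zero in $\upsilon$ and mean at least $\min\{k,c\}$ in $\rho$. Measure it and flip the result with a suitable probability. This channel sends $(\rho,\upsilon)$ to $(\varrho_{\min\{k,c\}},\bm1/2)$, which gives the bound.

The trace-norm value, a special case of Ref. \cite{Ciccarello}, follows because $\|\rho(k,b,c)-\rho(k,b,0)\|_1=c$. Equation (\ref{QS}) is the formula of Ref. \cite{Dakic}, evaluated with local vector $(0,0,kb)$ and correlation matrix ${\rm diag}(c,-kc,k)$.

Statement (III) extends the universal freezing of Ref. \cite{Cianciaruso} to $b>0$ for one-sided measures, and it needs neither convexity nor invariance under transposition. It also shows that $Q_{\mathcal S}$ is never frozen on a state satisfying (c). For $b>0$, the critical values of $c$ for $Q_{\mathcal S}$, the trace norm, $\D_{\rm P}$ and $\D_{\rm N}$ are, respectively,
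\begin{equation}
k\sqrt{1+b^2}\ >\ k\ >\ c_{\rm P}\ >\ c_{\rm N}.
\end{equation}
Each one below $c_0$ is reached at the time given by Eq. (\ref{tau}) for identical baths. All four merge at $b=0$. Among the states in (II), the common critical point of Ref. \cite{Xu} therefore occurs exactly for the Bell-diagonal ones.

Chanda \textit{et al}. observed that magnetization can lengthen the plateau, and discussed a trade-off between its length and height \cite{Chanda}. The classification gives the optimal trade-off.

\medskip
\noindent(IV) \textit{If a state satisfying (II) has a plateau of height $\D_*$ that ends at $uv=w$, then $\D_*\le\ln2-h(w)$. Equality holds only for $b=0$ and $c_0=1$.}
\medskip

Indeed, measuring $Z$ at the end of the plateau gives $\D_*\le h(b)-h(\ell)$. There $1-\ell^2\ge(1-w^2)(1-b^2)$, because $c_0^2\le1-b^2$. Let $e(x)=h(\sqrt{1-x})$. Both $e(x)$ and $xe'(x)=x\,a(\sqrt{1-x})/2$ increase strictly, and hence so does $e(x)-e\big((1-w^2)x\big)$. Comparing $x=1-b^2$ with $x=1$ proves the bound and shows that equality requires $b=0$ and $c_0=1$. In that case $w=k$, and the bound is attained.

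In summary, we have identified all two-qubit states whose discord freezes under local dephasing without fine tuning, and we have found the exact end of their plateau for orthogonal and general measurements. Within this set, a jump in slope at the end of the plateau and a critical point common to the four measures occur only for Bell-diagonal states. These states also keep a given amount of frozen discord for the longest time.

One question remains. Outside the three special classes in (II), we have not excluded an accidental plateau on which the noise on A raises the discord exactly as fast as the noise on B lowers it. This includes the case of identical baths. For a given state, such a plateau can start at $t=0$ for at most one value of $\Gamma_B$. We do not know whether it ever occurs.

\begin{thebibliography}{99}
\bibitem{OZ} H. Ollivier and W. H. Zurek, Phys. Rev. Lett. \textbf{88}, 017901 (2001).
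\bibitem{HV} L. Henderson and V. Vedral, J. Phys. A \textbf{34}, 6899 (2001).
\bibitem{Maziero} J. Maziero \textit{et al}., Phys. Rev. A \textbf{80}, 044102 (2009).
\bibitem{Mazzola} L. Mazzola, J. Piilo, and S. Maniscalco, Phys. Rev. Lett. \textbf{104}, 200401 (2010).
\bibitem{Xu} Z. Y. Xu, W. L. Yang, X. Xiao, and M. Feng, J. Phys. A \textbf{44}, 395304 (2011).
\bibitem{Modi} K. Modi \textit{et al}., Phys. Rev. Lett. \textbf{104}, 080501 (2010).
\bibitem{Dakic} B. Daki\'c, V. Vedral, and \v{C}. Brukner, Phys. Rev. Lett. \textbf{105}, 190502 (2010).
\bibitem{You} B. You and L.-X. Cen, arXiv:1203.0650.
\bibitem{Cianciaruso} M. Cianciaruso \textit{et al}., Sci. Rep. \textbf{5}, 10177 (2015); see also B. Aaronson, R. Lo Franco, and G. Adesso, arXiv:1304.1163.
\bibitem{Li} B. Li, Z.-X. Wang, and S.-M. Fei, Phys. Rev. A \textbf{83}, 022321 (2011).
\bibitem{Chanda} T. Chanda \textit{et al}., Phys. Rev. A \textbf{91}, 062119 (2015).
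\bibitem{Yu} S. Yu, C. Zhang, Q. Chen, and C. H. Oh, arXiv:1112.5700, give a numerical two-qubit example for orthogonal measurements.
\bibitem{Piani} M. Piani, Phys. Rev. A \textbf{86}, 034101 (2012).
\bibitem{YuEberly} T. Yu and J. H. Eberly, Opt. Commun. \textbf{283}, 676 (2010).
\bibitem{Luo} S. Luo, Phys. Rev. A \textbf{77}, 042303 (2008).
\bibitem{Chen} Q. Chen \textit{et al}., Phys. Rev. A \textbf{84}, 042313 (2011).
\bibitem{Shi} M. Shi \textit{et al}., arXiv:1110.6681.
\bibitem{Sabapathy} K. K. Sabapathy and R. Simon, arXiv:1311.0210.
\bibitem{Yurischev} M. A. Yurischev, arXiv:1404.5735. Smooth changes of the optimal angle in general X states are discussed there and in arXiv:1503.00840.
\bibitem{Streltsov} A. Streltsov, H. Kampermann, and D. Bru\ss, Phys. Rev. Lett. \textbf{107}, 170502 (2011).
\bibitem{Petz} D. Petz, Commun. Math. Phys. \textbf{105}, 123 (1986). For the use of this equality condition in the freezing of coherence, see X.-D. Yu \textit{et al}., Phys. Rev. A \textbf{93}, 060303 (2016).
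\bibitem{Lesniewski} A. Lesniewski and M. B. Ruskai, J. Math. Phys. \textbf{40}, 5702 (1999).
\bibitem{Keil} A. Keil, arXiv:0809.0232. For any finite dimension, see S. Jo, arXiv:2609.19003.
\bibitem{Ciccarello} F. Ciccarello, T. Tufarelli, and V. Giovannetti, New J. Phys. \textbf{16}, 013038 (2014).
\end{thebibliography}

\end{document}
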